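\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ov}{\overline}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Pa}{\mathbf{P}}
\newcommand{\Ob}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\nil}{\mathfrak{n}}
\newcommand{\Sp}{\mathfrak{sp}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\SLP}{\mathbf{SLP}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Closures of $\B$-orbits of square zero]
{Closures of $\B$-orbits of square zero in the symplectic algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B$ be a Borel subgroup of $Sp_{2n}(\Co)$ and let $\X$ be the variety of
square-zero elements in the nilradical of its Lie algebra. Barnea and Melnikov
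labelled the $\B$-orbits in $\X$ by symmetric link patterns, found their
dimensions, and showed that their closures are given by rank conditions. We give
a short self-contained proof of these results. It uses neither the corresponding
theorem in type $A$, nor the covering relations of the order, nor the affine Weyl
group. The description of closures is obtained for all square-zero elements of
$\Sp_{2n}(\Co)$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{$\B$-orbits of square zero}\label{1.1}
Put $N=2n$. Let $G=Sp_{N}(\Co)$ act on its Lie algebra $\Sp_N$ by
$g.X=gXg^{-1}$. We realize $G$ so that its upper triangular elements form a Borel
subgroup $\B$ (see \ref{2.1}). The nilradical $\nil$ of ${\rm Lie}(\B)$ then
consists of the strictly upper triangular elements of $\Sp_N$. Set
$$\N:=\{X\in\Sp_N\ :\ X^2=0\},\qquad \X:=\N\cap\nil .$$
By Panyushev \cite{Pa}, $\N$ is the union of the spherical nilpotent orbits of
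$G$, so it contains only finitely many $\B$-orbits. For $\mathfrak{sl}_n$ the
analogous orbits in the nilradical were described by Melnikov
\cite{Me0,Me1,Me2} by means of link patterns. The symplectic case was treated by
Barnea and Melnikov \cite{BM}. We first state their result.

\subsection{Symmetric link patterns and the main theorem}\label{1.2}
For $1\le i\le N$ put $\bar i:=N+1-i$. We call $i\mapsto\bar i$ the
\emph{reflection}. A \emph{symmetric link pattern} is a set $L$ of \emph{arcs}
$(s,t)$, $1\le s<t\le N$, with pairwise disjoint ends, such that $(s,t)\in L$
implies $(\bar t,\bar s)\in L$. A point which is not an end of an arc is a
\emph{fixed point}. Let $\SLP_N$ be the set of these patterns. (In \cite{BM} the
same points are named $-n,\ldots,-1,1,\ldots,n$.)

For $L\in\SLP_N$ let $X_L\in\X$ be an element whose non-zero entries are exactly
at the places $(s,t)\in L$. Thus $X_L$ is a sum of root vectors, one for each arc
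taken together with its mirror image. Put $\Ob_L:=\B.X_L$. We will see that this
orbit does not depend on the choice of the entries. Define
$$(R_L)_{i,j}:=|\{(s,t)\in L\ :\ i\le s<t\le j\}|,$$
and write $L'\preceq L$ if $(R_{L'})_{i,j}\le (R_L)_{i,j}$ for all $i,j$.

A \emph{crossing} of $L$ is a pair of arcs $(i,j),(s,t)$ with $i<s<j<t$. A
\emph{bridge} is a pair formed by an arc $(i,j)$ and a fixed point $f$ with
$i<f<j$. Let $c(L)$ and $b(L)$ be the numbers of crossings and of bridges,
counted up to the reflection. (In \cite{BM} each class is represented by its
member over the right half of the pattern, that is by the one with $s+j\ge N+1$,
respectively $f>n$.)

\begin{thm}[Barnea--Melnikov]\
\begin{itemize}
\item[(i)] $\X=\bigsqcup\limits_{L\in\SLP_N}\Ob_L$.
\item[(ii)] For $L\in\SLP_N$ one has
$\ov{\Ob}_L=\bigsqcup\limits_{L'\in\SLP_N,\ L'\preceq L}\Ob_{L'}$.
\item[(iii)] If $L$ has $k$ arcs, then
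$\dim\Ob_L=nk-\frac12k(k-1)-c(L)-b(L)$.
\end{itemize}
\end{thm}

The principal statement is (ii). The applications to orbital varieties in
\cite{BM} are deduced from this theorem, and we do not repeat them.

\subsection{Earlier proofs}\label{1.3}
The proof of (ii) in \cite{BM} starts from the closure theorem and the covering
relations in type $A$. It symmetrizes each cover and realizes the resulting
degenerations by explicit limits. This takes about twenty cases.

The $\B$-orbits in the whole of $\N$ have since been studied by several methods.
Bender and Perrin \cite{BP} describe orbits and closures for the classical groups
case by case, using the theory of spherical varieties. Boos, Cerulli Irelli and
Esposito \cite{BCE} parametrize the orbits through symmetric quivers, following
the type $A$ work of Boos and Reineke \cite{BR}. Other parametrizations are given
by Chaput, Fresse and Gobet \cite{CFG}.

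The closest work is that of Gandini, M\"oseneder Frajria and Papi \cite{GMP}. For
nilpotent elements of height $2$ in any simple Lie algebra they identify the
closure order with the Bruhat order on certain involutions of the affine Weyl
group. Their proof uses the Kac--Moody group, the combinatorics of involutions
from \cite{RS}, a resolution of the closure of a nilpotent orbit, and the theorem
on abelian ideals from \cite{GMMP}. To obtain (ii) from it one must further
translate the affine Bruhat order into rank conditions.

\subsection{The method}\label{1.4}
We regard $X\in\Sp_N$ as a symmetric bilinear form and work directly with the
ranks of the upper left corners of its matrix. A minimal parabolic subgroup can
change this table of ranks only in two rows and the same two columns. Lemma
\ref{4.1} says when an inequality between two tables extends to these rows and
columns. This one lemma both identifies the dense $\B$-orbit in an orbit of the
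parabolic subgroup and supplies the induction step. Apart from linear algebra and
generalities on orbits, we use only the standard facts listed in \ref{2.1}.

Several ingredients are borrowed. Induction through minimal parabolic subgroups
is the method of Richardson and Springer \cite{RS}, and it is applied to these
orbits in \cite{BP,GMP}. Fibering an orbit over a flag variety, and starting from
an orbit whose closure is a linear space, are both in \cite{BP}. The normal form
of a symmetric matrix under triangular congruence is known, see \cite{BC}. Lemma
\ref{4.1} plays the part of the lifting property of the Bruhat order, and it is
in the spirit of Fulton's essential set \cite{Fu}. The contribution of this note
is the direct argument with ranks, which makes the type $A$ theorem and the affine
machinery unnecessary. Each borrowed step is proved below.

\subsection{The structure of the paper}
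Section \ref{2} translates the problem into the language of symmetric forms.
Parts (i), (ii) and (iii) of Theorem \ref{1.2} are proved in Sections \ref{3},
\ref{4} and \ref{5} respectively. Statements are referred to by the number of
their subsection. An index of notation precedes the references.

\section{Preliminaries and notation}\label{2}

\subsection{The symplectic group}\label{2.1}
Let $V=\Co^N$ have the basis $v_1,\ldots,v_N$. Let $\omega$ be the symplectic
form with $\omega(v_i,v_{\bar i})=1$ for $i\le n$ and $\omega(v_i,v_j)=0$ for
$j\ne\bar i$, and let $G=Sp(V,\omega)$. For $S\subset\{1,\ldots,N\}$ let $V_S$ be
the span of the $v_i$, $i\in S$. Put $F_i:=V_{\{1,\ldots,i\}}$ for $0\le i\le N$,
so that $\B$ is the stabilizer in $G$ of the flag $(F_i)$.

Call $S$ \emph{isotropic} if $S\cap\bar S=\emptyset$. In this case $\omega$ puts
$V_S$ and $V_{\bar S}$ in duality. Hence any $h\in GL(V_S)$ extends to an element
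$\hat h\in G$ which acts on $V_{\bar S}$ by the inverse transpose and fixes the
remaining basis vectors. The reflection reverses the order, so $\hat h\in\B$
whenever $h$ is upper triangular.

We use the following standard facts (for the last two see \cite[Ch.~8]{Spr}).
\begin{itemize}
\item Witt's theorem: $G$ is transitive on the isotropic subspaces of each
dimension.
\item The Bruhat decomposition: each element of $G$ lies in $\B w\B$ for some
monomial matrix $w\in G$.
\item Let $A=\{a,N-a\}$, where $1\le a<N$. The stabilizer $\Pa_A\subset G$ of all
the $F_i$ with $i\notin A$ is a minimal parabolic subgroup. It is connected, it
contains $\B$, and $\dim\Pa_A=\dim\B+1$.
\end{itemize}
The group $\Pa_A$ contains a monomial matrix whose permutation $\sigma_A$
interchanges $m$ and $m+1$ for each $m\in A$ and fixes the other points. This
permutation commutes with the reflection. If $a\ne n$, then $\Pa_A$ also contains
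$\hat h$ for all $h\in GL(V_{\{a,a+1\}})$.

\subsection{Symmetric forms and rank functions}\label{2.2}
For $X\in\Sp_N$ put $q_X(u,v):=\omega(u,Xv)$, so that
$q_X(v_i,v_j)=\pm X_{\bar i,j}$. The map $X\mapsto q_X$ identifies $\Sp_N$ with
the space of symmetric bilinear forms on $V$, and $q_{g.X}(gu,gv)=q_X(u,v)$. The
radical of $q_X$ is $\ker X=(\im X)^\perp$, where $\perp$ refers to $\omega$. In
particular $X^2=0$ if and only if $\im X$ is isotropic.

For $0\le i,j\le N$ let $r_X(i,j)$ be the rank of the pairing $q_X$ on
$F_i\times F_j$. The function $r_X$ is symmetric and depends only on the
$\B$-orbit of $X$. Moreover
\begin{gather}
r_{g.X}(i,j)=r_X(i,j)\quad\text{for } g\in\Pa_A \text{ and } i,j\notin A,
\label{inv}\\
r_Y\le r_X\quad\text{for } Y\in\ov{\B.X}.\label{semi}
\end{gather}
The first holds because $g$ stabilizes $F_i$ and $F_j$, and the second because an
upper bound on a rank is a closed condition.

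\subsection{Admissible involutions}\label{2.3}
An \emph{admissible involution} is an involution $\pi$ of an isotropic set $S$.
It may have fixed points, and $S$ may be empty. We put $\pi(i):=\infty$ for
$i\notin S$. Define $X_\pi\in\Sp_N$ by
$$q_{X_\pi}(v_i,v_j)=1\ \text{ if } j=\pi(i),\qquad
q_{X_\pi}(v_i,v_j)=0\ \text{ otherwise}.$$
Then $\im X_\pi=V_{\bar S}$, so $X_\pi\in\N$. Put $\Ob_\pi:=\B.X_\pi$ and
$r_\pi:=r_{X_\pi}$. Clearly $r_\pi(i,j)=|\{t\le i : \pi(t)\le j\}|$, that is
\begin{equation}\label{step}
r_\pi(i,j)-r_\pi(i-1,j)=
\begin{cases}1&\text{if }\pi(i)\le j,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Thus $r_\pi$ determines $\pi$, and we get a partial order by putting
$\tau\preceq\pi$ if $r_\tau\le r_\pi$.

For $L\in\SLP_N$ put $\pi_L(t):=\bar s$ for each $(s,t)\in L$. This is an
involution of the set of right ends of $L$. It is admissible, since the
reflection takes right ends to left ends. The non-zero entries of $X_\pi$ are at
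the places $(\ov{\pi(t)},t)$, $t\in S$. Hence $L\mapsto\pi_L$ is a bijection of
$\SLP_N$ onto the set of admissible $\pi$ with $X_\pi\in\nil$. For any choice of
$X_L$ one has
$$r_{X_L}(i,j)=r_{\pi_L}(i,j)=(R_L)_{\bar i,j}\qquad(1\le i,j\le N).$$
In particular $L'\preceq L$ if and only if $\pi_{L'}\preceq\pi_L$.

\section{Classification of $\B$-orbits of square zero}\label{3}

\subsection{The normal form}\label{3.1}
\begin{thm}
$\N$ is the disjoint union of the orbits $\Ob_\pi$, where $\pi$ runs over the
admissible involutions, and $\Ob_\pi=\{X\in\N\ :\ r_X=r_\pi\}$.
\end{thm}

\begin{proof}
The function $r_X$ is constant on orbits and $r_\pi$ determines $\pi$. So it is
enough to bring each $X\in\N$ to the form $X_\pi$.

By Witt's theorem and the Bruhat decomposition, $\im X=gwF_k$ with $g\in\B$ and
$w\in G$ monomial. Replacing $X$ by $g^{-1}.X$, we may assume that
$\im X=V_{\bar S}$ with $S$ isotropic. Then the radical of $q:=q_X$ is spanned by
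the $v_i$, $i\notin S$, and $q$ is non-degenerate on $V_S$. It suffices to find
an upper triangular $h\in GL(V_S)$ such that the matrix of $q$ in the basis
$(hv_i)_{i\in S}$ is a permutation matrix. Indeed, this matrix is symmetric, so
it defines an involution $\pi$ of $S$, and $\hat h^{-1}.X=X_\pi$.

Let $i=\min S$ and let $j\in S$ be minimal with $q(v_i,v_j)\ne0$. If $j=i$,
rescale $v_i$ so that $q(v_i,v_i)=1$, and replace every other $v_l$ by
$v_l-q(v_l,v_i)v_i$. If $j>i$, then $q(v_i,v_i)=0$. Rescale $v_j$ and add to it a
multiple of $v_i$ so that $q(v_i,v_j)=1$ and $q(v_j,v_j)=0$. Then replace every
$v_l$, $l\ne i,j$, by
$$v_l-q(v_l,v_j)v_i-q(v_l,v_i)v_j .$$
This change is triangular, because $q(v_l,v_i)=0$ for $l<j$. In both cases the
new vectors $v_l$, $l\in S\setminus\{i,j\}$, are $q$-orthogonal to $v_i$ and
$v_j$, and $q$ is non-degenerate on their span. Induction on $|S|$ finishes the
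proof.
\end{proof}

By \ref{2.3} we get $\Ob_L=\Ob_{\pi_L}$ for any choice of $X_L$. Since $\nil$ is
$\B$-stable, these are exactly the orbits in $\X$. This proves Theorem
\ref{1.2}(i).

\section{Closures of $\B$-orbits}\label{4}

\subsection{Comparison of rank functions}\label{4.1}
Let $A=\{a,N-a\}$, where $1\le a<N$. We say that an admissible involution $\pi$
\emph{ascends} at $A$ if $\pi(m)\le\pi(m+1)$ for all $m\in A$, and that it
\emph{descends} at $A$ if $\pi(m)\ge\pi(m+1)$ for all $m\in A$.

\begin{lem}
Let $r_\tau(i,j)\le r_\pi(i,j)$ for all $i,j\notin A$. If $\tau$ descends at $A$,
or if $\pi$ ascends at $A$, then $\tau\preceq\pi$.
\end{lem}

\begin{proof}
Put $d:=r_\tau-r_\pi$. Let $m\in A$ and let $j$ be arbitrary. We claim that
$d(m\pm1,j)\le0$ implies $d(m,j)\le0$. Otherwise $d(\cdot,j)$ increases from
$m-1$ to $m$ and decreases from $m$ to $m+1$. By \eqref{step} this means
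$$\tau(m)\le j<\pi(m)\qquad\text{and}\qquad\pi(m+1)\le j<\tau(m+1).$$
Then $\tau$ does not descend and $\pi$ does not ascend, a contradiction.

The elements of $A$ have the same parity, so $m\pm1\notin A$. Thus the claim
gives $d(i,j)\le0$ whenever $j\notin A$. By symmetry $d(i,j)\le0$ whenever
$i\notin A$. Applying the claim once more, we get $d\le0$ everywhere.
\end{proof}

\subsection{Action of a minimal parabolic subgroup}\label{4.2}
\begin{lem}
Assume that $\pi$ does not descend at $A$. Then
\begin{itemize}
\item[(i)] $\Pa_A.X_\pi$ contains an element $X_{\pi'}$ such that $\pi'$ descends
at $A$ and $\pi'\prec\pi$;
\item[(ii)] $\ov\Ob_\pi=\ov{\Pa_A.X_\pi}$.
\end{itemize}
\end{lem}

\begin{proof}
Interchanging $a$ and $N-a$ if necessary, assume that $\pi(a)<\pi(a+1)$. Then $a$
belongs to the domain $S$ of $\pi$, so $N-a+1=\bar a\notin S$ and
$\pi(N-a+1)=\infty$. Hence $\pi$ ascends at $A$.

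(i) Put $\sigma:=\sigma_A$ and $\sigma(\infty):=\infty$. For $m\in A$ the
admissible involution $\sigma\pi\sigma$ takes the values $\sigma\pi(m+1)$ and
$\sigma\pi(m)$ at $m$ and $m+1$. The only pairs whose order is reversed by
$\sigma$ are $(m',m'+1)$, $m'\in A$. So $\sigma\pi\sigma$ descends at $A$ unless
$(\pi(m),\pi(m+1))=(m',m'+1)$ for some $m,m'\in A$. In that event
$m+1,m'+1\in S$, so neither $m$ nor $m'$ equals $N-a$. This leaves only the case
\begin{equation}\label{exc}
a\ne n,\qquad\pi(a)=a,\qquad\pi(a+1)=a+1 .
\end{equation}

If \eqref{exc} does not hold, put $\pi':=\sigma\pi\sigma$. A monomial matrix in
$\Pa_A$ with permutation $\sigma$ takes $X_\pi$ to an element with rank function
$r_{\pi'}$. This element lies in $\Ob_{\pi'}$ by Theorem \ref{3.1}.

If \eqref{exc} holds, let $\pi'$ interchange $a$ and $a+1$ and agree with $\pi$
elsewhere. It descends at $A$, since $N-a,N-a+1\notin S$. The matrices
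$\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ are congruent over
$\Co$, and $V_{\{N-a,N-a+1\}}$ lies in the radical of $q_{X_\pi}$. Therefore
$X_{\pi'}=\hat h.X_\pi$ for a suitable $h\in GL(V_{\{a,a+1\}})$.

In both cases $\pi'\ne\pi$, and $\pi'\preceq\pi$ by \eqref{inv} and Lemma
\ref{4.1}.

(ii) The variety $\Pa_A.X_\pi$ is irreducible and is a finite union of
$\B$-orbits, so one of them, $\Ob_\rho$, is dense in it. Then $\pi\preceq\rho$ by
\eqref{semi}. Since $\pi$ ascends at $A$, we also have $\rho\preceq\pi$ by
\eqref{inv} and Lemma \ref{4.1}. Hence $\rho=\pi$.
\end{proof}

For example, let $n=2$. The patterns $(1,2)(3,4)$ and $(1,4)(2,3)$ correspond to
the involutions with values $(\infty,4,\infty,2)$ and $(\infty,\infty,3,4)$. Take
$a=2$ for the first and $a=3$ for the second, which is the case \eqref{exc}. Both
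give $\pi'=(\infty,\infty,4,3)$, that is the pattern $(1,3)(2,4)$.

\subsection{The closure theorem}\label{4.3}
\begin{thm}
For every admissible involution $\pi$ one has
$$\ov\Ob_\pi=\{X\in\N\ :\ r_X\le r_\pi\}=\bigsqcup_{\tau\preceq\pi}\Ob_\tau .$$
\end{thm}

\begin{proof}
By \eqref{semi} and Theorem \ref{3.1} it remains to show that $\tau\preceq\pi$
implies $X_\tau\in\ov\Ob_\pi$. We use induction on $\pi$ with respect to $\prec$.

Assume first that $\pi$ descends at every $A$, that is
$\pi(1)\ge\cdots\ge\pi(N)$. Then $\pi$ reverses a set $\{N-k+1,\ldots,N\}$ with
$k\le n$, so $\pi(i)=M+1-i$ on this set, where $M:=2N-k$. Consider the linear
space
$$W_k:=\{X\in\Sp_N\ :\ q_X(v_i,v_j)=0\ \text{ for } i+j\le M\}.$$
For $X\in W_k$ we have $F_{N-k}\subset\ker X$, so $\im X\subset F_k$ and
$X\in\N$. On a dense subset of $W_k$, which contains $X_\pi$, all the entries
$q_X(v_i,v_j)$ with $i+j=M+1$ are non-zero. For such $X$ the non-zero part of each
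upper left corner is an invertible anti-triangular block, so that
$$r_X(i,j)=\max(0,i+j-M)=r_\pi(i,j).$$
By Theorem \ref{3.1} we get $W_k\subset\ov\Ob_\pi$. On the other hand
$r_X\le r_\pi$ forces $X\in W_k$. Hence $\ov\Ob_\pi=W_k$, and this space contains
$X_\tau$.

Now assume that $\pi$ does not descend at some $A$, and take $\pi'\prec\pi$ from
Lemma \ref{4.2}(i). Put $\tau':=\tau$ if $\tau$ descends at $A$, and otherwise
take $\tau'$ from the same lemma. By \eqref{inv}, for $i,j\notin A$ one has
$$r_{\tau'}(i,j)=r_\tau(i,j)\le r_\pi(i,j)=r_{\pi'}(i,j).$$
Since $\tau'$ descends at $A$, Lemma \ref{4.1} gives $\tau'\preceq\pi'$. By the
induction hypothesis and Lemma \ref{4.2}(ii),
$$X_{\tau'}\in\ov\Ob_{\pi'}\subset\ov{\Pa_A.X_\pi}=\ov\Ob_\pi .$$
This variety is $\Pa_A$-stable, so it contains $X_\tau$ as well.
\end{proof}

Since $\nil$ is closed and $\B$-stable, every orbit in $\ov\Ob_L$ is of the form
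$\Ob_{L'}$. Thus Theorem \ref{1.2}(ii) follows from the theorem above and
\ref{2.3}.

\begin{rem}
The number $r_X(i,j)$ is the rank of the map $F_j\to V/F_{N-i}$ induced by $X$.
In this form it is defined for every matrix $X$ and is invariant under the group
$\B_{GL}$ of all invertible upper triangular matrices. Hence the theorem gives
$\ov{\B.X}=\ov{\B_{GL}.X}\cap\Sp_N$ for all $X\in\N$. In the terminology of Boos
and Cerulli Irelli \cite{BCI}, the closure relation in type $C$ is induced by
type $A$. They show that this fails in type $D$.
\end{rem}

\section{Dimensions of $\B$-orbits}\label{5}

We prove Theorem \ref{1.2}(iii) by the same induction. Let $L$ have $k$ arcs and
put $\pi:=\pi_L$.

\subsection{The minimal pattern}\label{5.1}
Assume that $\pi$ descends at every $A$. Then $L=\{(i,N-k+i)\}_{i=1}^k$ and
$\ov\Ob_L=W_k$. Each of the $2(n-k)$ fixed points lies under every arc, so
$b(L)=k(n-k)$. Any two arcs cross, and the reflection takes the $i$-th arc to the
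$(k+1-i)$-th. Hence
$$c(L)=|\{1\le i<j\ :\ i+j\le k+1\}|=|\{1\le i\le j\ :\ i+j\le k\}| .$$
The last number counts the equations which define $W_k$ in the space of symmetric
forms on $V/F_{N-k}$. Therefore
$$\dim\Ob_L=\tfrac12k(k+1)-c(L)=nk-\tfrac12k(k-1)-c(L)-b(L).$$

\subsection{The induction step}\label{5.2}
Assume that $\pi(a)<\pi(a+1)$, and take $\pi'$ as in the proof of Lemma
\ref{4.2}. Since $X_{\pi'}\in\ov\Ob_\pi\subset\nil$, we have $\pi'=\pi_{L'}$ for
a pattern $L'\prec L$ with $k$ arcs. The orbit $\Ob_{L'}$ lies in the boundary of
$\Ob_L$, and $\dim\Pa_A=\dim\B+1$. So
$$\dim\Ob_{L'}<\dim\Ob_L=\dim\Pa_A.X_{\pi'}\le\dim\Ob_{L'}+1,$$
that is $\dim\Ob_L=\dim\Ob_{L'}+1$. The following lemma therefore completes the
proof.

\begin{lem}
$b(L')+c(L')=b(L)+c(L)+1$.
\end{lem}

\begin{proof}
Call the arcs and the fixed points of a pattern its \emph{blocks}. Call two
blocks \emph{linked} if they form a crossing or a bridge. This depends only on
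the relative order of their points, and $b+c$ is the number of linked pairs up to
the reflection.

Let $\alpha$ and $\beta$ be the blocks of $L$ containing $a$ and $a+1$. The
inequality $\pi(a)<\pi(a+1)$ says that $\alpha$ is an arc $(x,a)$ and that
$\beta$ is either a fixed point, or an arc $(a+1,y)$, or an arc $(y,a+1)$ with
$y<x$. In each case $\alpha$ and $\beta$ are not linked, and they become linked
when $a$ and $a+1$ are interchanged.

Suppose that \eqref{exc} does not hold, so that $L'=\sigma_A(L)$. The permutation
$\sigma_A$ changes the order of points only inside $\{a,a+1\}$ and
$\{\ov{a+1},\bar a\}$. So it can link or unlink only the pair $\{\alpha,\beta\}$
and its mirror image. If $a=n$, then $\sigma_A$ is just the transposition of $a$
and $a+1$. If $a\ne n$, the second transposition affects the relative order of
the points of $\alpha$ and $\beta$ only when $\{x,y\}=\{\ov{a+1},\bar a\}$. But
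then $y<a$, hence $y<x$, hence $x=\bar a$ and $y=\ov{a+1}$, which is the excluded
case \eqref{exc}. Thus exactly one class of linked pairs is created, and none is
lost.

Suppose that \eqref{exc} holds. Then the nested arcs $(\bar a,a)$,
$(\ov{a+1},a+1)$ of $L$ are replaced in $L'$ by the crossing arcs $(\bar a,a+1)$,
$(\ov{a+1},a)$. Any other block is linked either to all four of these arcs or to
none of them. A block equal to its own mirror image is an arc $(\bar t,t)$, which
does not cross $(\bar a,a)$. So the blocks linked to the four arcs come in mirror
pairs, and each such pair contributes two classes both in $L$ and in $L'$. The
only new class is the crossing of the two new arcs.
\end{proof}

\bigskip
\centerline{Index of Notation}
\medskip
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
\ref{1.1}&$N,\ G,\ \B,\ \nil,\ \N,\ \X$&
\ref{2.2}&$q_X,\ r_X$\\
\ref{1.2}&$\bar i,\ \SLP_N,\ X_L,\ \Ob_L,\ R_L,\ b(L),\ c(L)$&
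\ref{2.3}&$X_\pi,\ \Ob_\pi,\ r_\pi,\ \pi_L$\\
\ref{2.1}&$\omega,\ V_S,\ F_i,\ \hat h,\ \Pa_A,\ \sigma_A$&
\ref{4.2}, \ref{4.3}&$\pi',\ W_k$
\end{tabular}
\end{center}

\begin{thebibliography}{GMMP}
\bibitem[BC]{BC} E. Bagno and Y. Cherniavsky, {\it Congruence $B$-orbits and the
Bruhat poset of involutions of the symmetric group}, arXiv:0912.1819.

\bibitem[BM]{BM} N. Barnea and A. Melnikov, {\it $B$-orbits of square zero in
nilradical of the symplectic algebra}, Transform. Groups 22 (2017), pp. 885--910;
arXiv:1509.06008.

\bibitem[BP]{BP} M. Bender and N. Perrin, {\it Singularities of closures of
spherical $B$-conjugacy classes of nilpotent orbits}, arXiv:1412.5654.

\bibitem[BCI]{BCI} M. Boos and G. Cerulli Irelli, {\it Symmetric degenerations
are not in general induced by type A degenerations}, arXiv:2107.10559.

\bibitem[BCE]{BCE} M. Boos, G. Cerulli Irelli and F. Esposito, {\it Parabolic
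orbits of $2$-nilpotent elements for classical groups}, J. Lie Theory 29 (2019),
pp. 969--996.

\bibitem[BR]{BR} M. Boos and M. Reineke, {\it $B$-orbits of $2$-nilpotent
matrices and generalizations}, arXiv:1004.1996.

\bibitem[CFG]{CFG} P.-E. Chaput, L. Fresse and T. Gobet, {\it Parametrization,
structure and Bruhat order of certain spherical quotients}, arXiv:2001.04411.

\bibitem[Fu]{Fu} W. Fulton, {\it Flags, Schubert polynomials, degeneracy loci,
and determinantal formulas}, Duke Math. J. 65 (1992), pp. 381--420.

\bibitem[GMMP]{GMMP} J. Gandini, A. Maffei, P. M\"oseneder Frajria and P. Papi,
{\it The Bruhat order on abelian ideals of Borel subalgebras}, arXiv:1806.08622.

\bibitem[GMP]{GMP} J. Gandini, P. M\"oseneder Frajria and P. Papi, {\it Nilpotent
orbits of height $2$ and involutions in the affine Weyl group}, arXiv:1908.01337.

\bibitem[Me0]{Me0} A. Melnikov, {\it $B$-orbits in solutions to the equation
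$X^2=0$ in triangular matrices}, J. Algebra 223 (2000), pp. 101--108.

\bibitem[Me1]{Me1} A. Melnikov, {\it Description of $B$-orbit closures of order
$2$ in upper-triangular matrices}, Transform. Groups 11 (2006), pp. 217--247.

\bibitem[Me2]{Me2} A. Melnikov, {\it $B$-orbits of nilpotency order $2$ and link
patterns}, Indag. Math. 24 (2013), pp. 443--473.

\bibitem[Pa]{Pa} D. Panyushev, {\it Complexity and nilpotent orbits},
Manuscripta Math. 83 (1994), pp. 223--237.

\bibitem[RS]{RS} R. W. Richardson and T. A. Springer, {\it The Bruhat order on
symmetric varieties}, Geom. Dedicata 35 (1990), pp. 389--436.

\bibitem[Spr]{Spr} T. A. Springer, {\it Linear algebraic groups}, 2nd ed.,
Birkh\"auser, Boston, 1998.
\end{thebibliography}
\end{document}
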